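# String-bond states, gapped phases, and exact Monte Carlo sampling in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that string-bond states describe whole phases of two-dimensional matter, once the spins are grouped into blocks of constant size and the basis of each block is chosen suitably. Every state obtained from a product state, the toric code, or any Kitaev quantum double by a finite-depth circuit over a finite gate set is approximated to global error $\epsilon$ by a string-bond state of size $\mathrm{poly}(N/\epsilon)$. Every ground state joined to a product state by a gapped path is approximated with size $\exp[O(\log^{2+\eta}(N/\epsilon))]$, for any $\eta>0$. In both cases the approximating states can be sampled exactly, so their Monte Carlo evaluation needs no mixing assumption.

***Introduction.—*** Variational Monte Carlo needs trial states whose amplitudes can be computed and sampled. Schuch, Wolf, Verstraete, and Cirac introduced string-bond states for this purpose [1]. They showed that the class contains the stabilizer states and the toric code, and proposed it as a tractable substitute for Projected Entangled Pair States (PEPS). Later work related it to neural networks and represented further solvable models, including topological and chiral ones [2–5]. Much more is known for PEPS: a recent preprint obtains polynomial bond dimension for all uniformly gapped unique ground states on the square lattice [6]. A PEPS, however, need not have computable amplitudes.

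Away from solvable models, the evidence for amplitude-based methods has been largely negative. In a fixed basis, amplitudes of shallow two-dimensional circuits can be #P-hard [7], and measurements create long-range entanglement in random circuits beyond a constant depth [8,9]. The closest general positive result we know is that of Yang *et al.* [10]. They *assume* that conditional correlations of the measurement outcomes decay, and obtain quasi-polynomial networks for the moduli of the amplitudes. The choice of basis is known to matter, and single-spin bases have been optimized with a representability criterion [11]. This leaves open which phases admit a good basis.

In this paper, we construct such a basis for entire phases, and represent both the moduli and the complex phases of the amplitudes in it. The basis of each block first undoes the entanglement in its interior. What remains lives along the walls between blocks, which in two dimensions are one-dimensional wires. We then choose the rest of the basis so that measuring a long wire almost always cuts it. The difficulty is that the two sides of a wire belong to different blocks, and thus cannot be measured jointly or adaptively.

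***String-bond states.—*** Consider $N=L^2$ spins of dimension $d$ on a square lattice with open boundaries. We partition it into rectangular blocks of bounded size, and view block $i$ as one spin with an orthonormal basis $|x_i\rangle$. Local operators remain local.

**Definition** [1]. A *string-bond state* on the blocks has amplitudes
$$
\langle x|\psi\rangle=\prod_{s}\mathrm{tr}\Big[\prod_{i\in s}M^{s,i}_{x_i}\Big],\tag{1}
$$
where each string $s$ is an ordered set of blocks and the $M$ are $D\times D$ matrices. Its *size* is the total number of matrix entries.

Any function of $n$ blocks is a single string with $D=e^{O(n)}$. It therefore suffices to write the amplitudes as products of functions of few blocks, as in correlator product states [12].

For the first result, let each site carry the two edges leaving it to the east and north, labelled by elements of a finite group $G$, and possibly ancillas in a fixed basis state. The quantum double state [13] is
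$$
|\Omega\rangle\propto\sum_{h}\bigotimes_{(uv)}|h_u^{-1}h_v\rangle ,\tag{2}
$$
with one $h_u\in G$ per vertex. The group $\mathbb Z_2$ gives the toric code, and the trivial group gives a product state.

**Theorem 1.** *Let $\psi=U\Omega$, where $U$ is a nearest-neighbor circuit of depth $t$ over a finite gate set. There are blocks, of size bounded in terms of $d$, $t$, $G$ and the gate set, and a basis in each block, with the following property. For every $\epsilon\in(0,\frac12)$, some normalized string-bond state $\tilde\psi$ of size $\mathrm{poly}(N/\epsilon)$ satisfies $\|\tilde\psi-\psi\|\le\epsilon$. The distribution $|\tilde\psi(x)|^2$ can be sampled exactly in expected time $\mathrm{poly}(N/\epsilon)$.*

For the second result, let $\square(z,\rho)$ be the closed square of radius $\rho$ about $z$. All distances are in the maximum norm. We call $U$ *quasi-local* if it is the unit-time evolution under $K(\tau)=\sum_{z,\rho}k_{z,\rho}(\tau)$, where $z$ runs over sites, $\rho=1,2,\dots$, the Hermitian term $k_{z,\rho}$ is supported in $\square(z,\rho)$, and for every $\theta<1$
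$$
\|k_{z,\rho}(\tau)\|\le a\,e^{-b\rho^\theta}\tag{3}
$$
with $a,b>0$ depending on $\theta$ but not on $N$.

This covers finite-depth circuits with arbitrary gates, and finite-time evolution under local Hamiltonians. It also covers gapped paths. If a path of finite-range Hamiltonians has bounded terms and derivatives, a unique ground state, and a gap uniform in $N$, then its endpoint ground states are related by a quasi-local $U$ [14,15].

**Theorem 2.** *Let $\psi=U|0\cdots0\rangle$ with $U$ quasi-local, and let $\eta>0$. There is an $\ell$ independent of $N$, and a basis in each $\ell\times\ell$ block, with the following property. For every $\epsilon\in(0,\frac12)$, some normalized string-bond state $\tilde\psi$ satisfies $\|\tilde\psi-\psi\|\le\epsilon$. It has $O(N)$ strings, each inside a square of side $O(R)$, and $\log D=O(R^2)$, where*
$$R=O\big(\log^{1+\eta}(N/\epsilon)\big).$$
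*The distribution $|\tilde\psi(x)|^2$ can be sampled exactly in time $Ne^{O(R^2)}$.*

Times count arithmetic operations and draws from explicit finite distributions. In both theorems the basis depends on $U$ but not on $\epsilon$.

***Cutting a wire.—*** Measuring a generic Matrix Product State (MPS) is known to disentangle its ends asymptotically [16]. For Theorem 1 we need an exact cut after a bounded length, using single-spin measurements only.

**Lemma 1.** *Let $\Xi\neq0$ be an MPS of bond dimension at most $\chi$, consisting of $2^\chi-1$ segments between two end systems. Write $T_i(v)$ for the matrix obtained by contracting segment $i$ with a bra $v$. Suppose that each linear space $\{T_i(v)\}_v$ is spanned by matrices of rank one. Then some product of single-spin bras on the segments turns $\Xi$ into a nonzero product vector of the two end systems.*

*Proof.* Read the matrices as maps from left to right. In each bond space, quotient out the vectors annihilated by every continuation to the right end. This preserves the hypotheses. Now each nonzero bond vector survives the next segment for some product bra, and the map into the right end system is injective.

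Put $n_\chi=1$ and $n_{r-1}=2n_r+1$. We claim that for any $n_r$ consecutive segments and any nonzero subspace $K$ of their input space, some product bra gives a map whose rank on $K$ is between $1$ and $r$. This is clear for $r=\chi$. Since $n_1=2^\chi-1$, the case $r=1$ proves the lemma.

To pass from $r\geq2$ to $r-1$, apply the claim to the first $n_r$ segments. This gives a map $M$ such that $K_1=MK$ has dimension between $1$ and $r$. Let $T(v)$ denote the middle segment, and let $K_2\ne0$ be the span of all $T(v)K_1$. Applying the claim to the last $n_r$ segments and $K_2$ gives a map $M'$. Consider
$$
Y(v)=M'T(v):\ K_1\to M'K_2 .
$$
It is nonzero for some product bra $v$, so we are done unless both spaces have dimension $r$. The span of the $Y(v)$ contains a matrix of rank one, so we are also done if all $Y(v)$ are proportional.

Otherwise, choose product bras $v,v'$ with $Y(v),Y(v')$ linearly independent. After a generic perturbation, $Y$ is also nonzero on every product bra that takes some factors from $v$ and the others from $v'$. Changing one spin at a time, we find two product bras that differ on a single spin and give independent matrices $Y_1,Y_2$. The polynomial $\det(\alpha Y_1+\beta Y_2)$ has a nontrivial complex zero. The corresponding matrix is nonzero, has rank below $r$, and comes from a product bra. ∎

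***Finite-depth circuits.—*** We now prove Theorem 1. Three properties of (2) are used.

1. Its amplitude is a constant times a product of constraints $\omega_p\in\{0,1\}$, each involving at most $2\times2$ sites.
2. Its distribution on a rectangle is uniform over the assignments satisfying the constraints inside that rectangle.
3. Its distributions on rectangles at mutual distance at least $3$ are independent.

The first two hold because labels on a rectangle with trivial product around each plaquette are exactly those of the form $h_u^{-1}h_v$. The third holds because such rectangles involve disjoint sets of the independent variables $h_u$.

Cut the lattice into a grid of blocks with sides between $\ell$ and $2\ell$. (If $L<2\ell$, one block suffices.) We call the points where walls cross or end *corners*, and the pieces of wall between corners *wires*. Let $U_{\rm w}$ consist of the gates crossing a wall and their past light cones. Then $U=FU_{\rm w}$, where $F$ is a product of block unitaries. We absorb $F$ into the basis, and are left with $\phi=U_{\rm w}\Omega$. Spins within distance $t$ of a wall are *wall spins*. The other, *bulk* spins are untouched by $U_{\rm w}$. Unless specified below, spins are measured in the reference basis of (2).

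Along a wire and away from its corners, place a rectangular *patch*. It contains the $2t$ rows of wall spins and one bulk row on either side. Its wall spins form a central *core* and two margins of $t+1$ columns each. Let $U_{\rm in}$ consist of the gates of $U_{\rm w}$ acting on the core and their past light cones. It does not touch the two outermost columns. Fix an allowed assignment $y^*$ of the two bulk rows, and put
$$
|\Xi\rangle=U_{\rm in}\sum_n\prod_{p\subset\text{patch}}\omega_p(n,y^*)\,|n\rangle ,\tag{4}
$$
where $n$ runs over the wall spins of the patch. This is an MPS along the wire, with bond dimension bounded by some $\chi(d,t)$.

Let the core consist of $2^\chi-1$ segments of $2t+1$ columns. In one segment, the gates touching the middle column and their future light cones form a unitary $u$ inside the segment. Contract the segment with $\langle n|u^\dagger$. This removes those gates and fixes the middle column, so the two halves share no index. The resulting matrix has rank at most one, and these bras form a basis. Lemma 1 therefore gives a normalized product bra $v$ on the core such that $v|\Xi\rangle$ is a nonzero product of the two margins. We complete each factor of $v$ to a single-spin basis.

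A patch *succeeds* if its bulk rows show $y^*$ and its core shows $v$. The tensor network for $\phi(x)$ is then cut at the core, whatever the other outcomes are, since every remaining gate or constraint attaches to at most one of the margins.

To find the probability of success, drop all gates outside the circuits $U_{\rm in}$. This does not change the distribution of bulk and core outcomes. Condition on the reference values of all spins except those strictly inside the patches. The interiors are then in a product state, with each factor determined by the outer frame of its patch. By property 3, separated patches succeed independently. By property 2, the success probability is $\|v|\Xi\rangle\|^2/Z>0$, where $Z$ counts the allowed assignments of the patch. There are finitely many types of patch, so this probability is at least a constant $q>0$.

Choose $\ell$ so that every wire holds $m$ separated patches, with $(1-q)^m\le1/32$. Call a wire *uncut* if none of them succeeds. As in other percolation approaches to simulation [17], consider the clusters of corners joined by uncut wires. There are at most $4N$ corners, and at most $16^k$ trees of $k$ wires contain a given corner. Hence a cluster with more than $k$ corners occurs with probability at most $4N2^{-k}$. Take $k=O(\log(N/\epsilon))$ so that this is at most $\epsilon^2/2$.

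Cutting each wire at its first successful patch, if it has one, gives
$$
\phi(x)\propto\prod_{p\subset\text{bulk}}\omega_p(x)\prod_{\text{clusters }\mathcal K}f_{\mathcal K}(x).\tag{5}
$$
The value of $f_{\mathcal K}$, and whether $\mathcal K$ is a cluster, depend only on the $O(|\mathcal K|)$ blocks around $\mathcal K$. We introduce the following strings:

- one per block, for its bulk constraints;
- one per connected set $\mathcal K$ of at most $k$ corners, equal to $f_{\mathcal K}$ if $\mathcal K$ is a cluster and to $1$ otherwise;
- one per tree of $k$ wires, equal to $0$ if all its wires are uncut and to $1$ otherwise.

These are $O(N16^k)$ strings with $D=e^{O(k)}$. Their product is proportional to $\phi$ restricted to the outcomes without large clusters. After normalization, it is within $\epsilon$ of $\phi$.

To sample, draw the $h_u$ uniformly to obtain the bulk values and the frames. Draw the core outcomes patch by patch, and keep only bulk and core outcomes. Restart if there is a large cluster. Otherwise, (5) makes the remaining spins independent between clusters, and each cluster is sampled by enumeration in time $e^{O(k)}$. This proves Theorem 1.

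***Gapped phases.—*** For Theorem 2, the wires have tails that reach through the blocks, and exact cuts are not available. Fix $\kappa=1/(1+\eta)$ and $\theta\in(\kappa,1)$.

We use the Lieb–Robinson bound in the following form [15]. Conjugating an operator $O$ on $\square(z,\rho)$ by an evolution obeying (3), over any time interval in $[0,1]$, gives $\sum_{\rho'\ge\rho}O_{\rho'}$. Here $O_{\rho'}$ is supported on $\square(z,\rho')$, and
$$
\|O_{\rho'}\|\le a'\rho^2\|O\|e^{-b'(\rho'-\rho)^\theta}.
$$

This allows us to split evolutions, as in [18]. Divide the terms of a generator into two families, and let $U'$ be generated by the first. In the interaction picture $U=U'U''$, where $U''$ is generated by the conjugated terms of the second family. Since $\rho'^{\,\theta}\le\rho^\theta+(\rho'-\rho)^\theta$, this generator again obeys (3), with new constants depending only on $a,b,\theta$. Its terms have the same centres as those of the second family, and radii at least as large. The same holds for the order $U=U''U'$.

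Put the sites at half-integer points and the walls at multiples of $\ell$. Sites outside the lattice count as having dimension one. Each wire $e$ is the diagonal of a tilted square, its *diamond*. The diamonds tile the plane, and we assign each site to one that contains it. We split three times.

1. Terms whose squares meet no wall generate a product $F$ of block unitaries. All terms of the remainder meet a wall.
2. Among those, the terms inside the interior of one diamond generate $V=\bigotimes_eV_e$. A square meeting a wall at distance more than $4\rho$ from every corner is of this kind. So each term of the remainder has a corner within $5\rho$ of its centre.
3. Among those, the terms with $6\rho\le r$ generate $J=\bigotimes_vJ_v$, with $J_v$ supported within distance $r<\ell/2$ of the corner $v$. Call the remainder $W$.

Thus $U=FVJW$, and the constants in (3) for all factors are independent of $r$ and $\ell$. Again $F$ is absorbed into the basis, leaving $\phi=VJW|0\rangle$.

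Group the terms generating $W$ by the corner $v$ nearest to their centre and by $k=\lceil6\rho/\ell\rceil+1$. The group $K_{v,k}$ acts only on diamonds with both endpoints within $k\ell$ of $v$. At most $(10\rho+1)^2$ terms of radius $\rho$ belong to $v$, and all have $\rho>r/6$. For large $r$ we have $b\rho^\theta/2\ge k^\theta$, and therefore
$$
\|K_{v,k}\|\le\lambda e^{-k^\theta},\tag{6}
$$
where $\lambda\to0$ as $r\to\infty$, uniformly in $\ell>2r$.

The sites of a diamond within distance $r$ of its endpoints form its two *tips*. Their dimension is at most some $D_0\geq 2$ independent of $\ell$. We write $|\alpha,0,\alpha'\rangle$ for an input with tip states $\alpha,\alpha'$ and all other spins in $|0\rangle$.

**Lemma 2.** *For any $r$ and $\lambda'>0$, the following holds for all large $\ell$. Each diamond has a product of single-spin bases $|x_e\rangle$ and an operator $\tilde V_e$ with $\|V_e-\tilde V_e\|\le\lambda'$, such that every matrix $\langle x_e|\tilde V_e|\alpha,0,\alpha'\rangle$ has rank at most one.*

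*Proof.* Maximally entangle the input tips with reference systems $A,A'$, and apply $V_e$. Fix a finite set of single-spin bases whose projectors span all operators. Measure each spin in an independent, uniformly random basis from this set. Let the wire be $[0,\ell]\times\{0\}$, and let $\mathsf M_j$ record the bases and outcomes to the left of abscissa $j$. The conditional entropy $s_j=S(A|\mathsf M_j)$ is nonincreasing in $j$ and at most $\log D_0$.

We show that for every $\sigma>0$ there are $w,g>0$, independent of $\ell$, such that
$$
s_j\ge\sigma\ \Longrightarrow\ s_{j+w}\le s_j-g\qquad(r<j<\ell-r-w).\tag{7}
$$
Let $Y$ be the box $[j,j+w)\times(-w,w)$, and let $Z$ consist of $A'$ and the other unmeasured spins.

Divide the plane into two parts, one being the half-plane to the left of $j$ together with the left half of $Y$. Each term generating $V_e$ meets the wire. If it also meets the boundary between the parts, its centre is within $3\rho$ of the point $(j+w/2,0)$. Splitting gives $V_e=u\,(V_1\otimes V_2)$, where $V_1,V_2$ act on the two parts and $u$ is generated by terms with this same property. Those with $\rho<w/8$ act inside $Y$. The total norm of the others tends to zero as $w\to\infty$, uniformly in $j$ and $\ell$.

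If these other terms are dropped, $Z$ is in a product state with $A$ and the spins to the left of $j$. Continuity of conditional entropy involves only $\dim A$ [19], so $I(A:Z|\mathsf M_j)\le\sigma$ for large $w$. Given $\mathsf M_j$, the state on $AYZ$ is pure, whence
$$
I(A:Y|\mathsf M_j)=2s_j-I(A:Z|\mathsf M_j)\ge\sigma .
$$
Since $I(A:Y)\le2\log D_0$, the conditional state has $I(A:Y)\ge\sigma/2$ with probability at least $\sigma/(4\log D_0)$.

The measurement on $Y$ is informationally complete, so its record is uncorrelated with $A$ only if $A$ and $Y$ are in a product state. The dimensions of $A$ and $Y$ are bounded independently of $\ell$. By compactness, the record carries at least a fixed amount of information about $A$ whenever $I(A:Y)\ge\sigma/2$. This proves (7).

Iterating (7), the entropy of $A$ after measuring the whole diamond is below $\sigma$ on average, once $\ell$ is large. Fix bases that achieve this. Define $\tilde V_e$ by replacing each matrix $\langle x_e|V_e|\alpha,0,\alpha'\rangle$ with its best rank-one approximation, and leaving $V_e$ unchanged on the orthogonal inputs. The weight outside the largest Schmidt component of a state is at most its entanglement entropy. Hence $\|V_e-\tilde V_e\|^2\le D_0^2\sigma$, by the Hilbert–Schmidt bound. ∎

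We take $\lambda'=\lambda/3$. The bases of Lemma 2, rotated by $F$, are the block bases of Theorem 2.

***Conditional correlations.—*** From now on, lengths are in units of $\ell$, and the distance between diamonds is that between their centres.

**Lemma 3.** *If $\lambda$ is small enough in terms of $\theta$ and $\kappa$, the following holds for all disjoint sets of diamonds $A,B,C$ with $\mathrm{dist}(A,C)\ge R$. Measure $B$ in $\phi$, with outcome $x_B$, and let $\varrho$ be the conditional state on $AC$. Then*
$$
\mathbb E_{x_B}\|\varrho-\varrho_A\otimes\varrho_C\|_1\le\delta:=c_1Ne^{-c_2R^\kappa},\tag{8}
$$
*with constants $c_1,c_2>0$ independent of $N$, $R$ and the regions.*

The proof combines an expansion in swapped copies, as used for thermal states [20], with a hierarchical percolation argument in the style of [21]. Working with two copies avoids dividing by outcome probabilities, which may be arbitrarily small.

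*Proof.* We introduce *links* that can be switched off. Each $K_{v,k}$ is a link with centre $v$ and radius $k$, and switching it off removes it from the generator of $W$. Each diamond $e\in B$ is a link of radius $1$, centred at its lower or left endpoint, and switching it off replaces $V_e$ by $\tilde V_e$. A link $\gamma$ occupies the square of corners with its centre and radius, and has weight $w_\gamma=\lambda e^{-k_\gamma^\theta}$. There are at most $4N$ centres, and at most two links for each centre and radius.

Let $\phi(S)$ be the vector obtained when exactly the links in $S$ are on. Write $\Delta_\gamma$ for "on minus off" and $\Delta_\Gamma=\prod_{\gamma\in\Gamma}\Delta_\gamma$, always evaluated with all other links on. Then
$$
\|\Delta_\Gamma\phi\|\le\prod_{\gamma\in\Gamma}w_\gamma .\tag{9}
$$
For the diamonds, this is Lemma 2. For $W$, give each $K_{v,k}$ a coupling in $[0,1]$. A mixed derivative in these couplings inserts each $K_{v,k}$ once between unitaries, so it is bounded by the product of the norms (6).

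Say that $S$ *bridges* if a chain of its links, with consecutive squares intersecting, joins an endpoint of a diamond in $A$ to one in $C$. Let $\varrho_x(S)$ be the unnormalized operator on $AC$ obtained from $\phi(S)$ by projecting $B$ onto $x=x_B$ and tracing out the rest.

If $S$ does not bridge, $\varrho_x(S)$ is a product operator. To see this, divide the corners into those joined to $A$ and the others. A diamond with one endpoint on each side lies outside $A\cup C$, and no active $K_{v,k}$ touches it. Its input is thus $|0\rangle$ away from the tips. If it lies in $B$, its link is off, and it contributes a product of two tip functionals. Otherwise it is traced out, and its unitary $V_e$ can be dropped. Every other operation acts on one side only.

Let $\pi$ swap the $A$ systems of two copies. It follows that
$$
X_x(S)=\varrho_x(S)^{\otimes2}-\pi\,\varrho_x(S)^{\otimes2}\,\pi
$$
vanishes unless $S$ bridges. We estimate it with the subadditive quantity $[X]=\sum_x\|X_x\|_1^{1/2}$.

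The operator $X$ is multilinear in four copies of $\phi$ or its conjugate. Substituting "off $=$ on $-\,\Delta$" writes $\Delta_\Gamma X$ as a signed sum of $15^{|\Gamma|}$ terms. Each is built from four vectors $\phi_i=\Delta_{\Gamma_i}\phi$ with $\bigcup_i\Gamma_i=\Gamma$. By Hölder's inequality,
$$
\sum_x\prod_{i=1}^4\|\langle x|\phi_i\rangle\|^{1/2}\le\prod_{i=1}^4\|\phi_i\|^{1/2}.
$$
Together with (9), this gives $[\Delta_\Gamma X]\le\sqrt2\prod_{\gamma\in\Gamma}u_\gamma$, where $u_\gamma=15\sqrt{w_\gamma}$.

Let $f(S)=\sum_\Gamma c_\Gamma\mathbf 1[\Gamma\subseteq S]$ be any Boolean function that equals $1$ on all bridging sets. Its coefficients are integers. Put $\|f\|=\sum_\Gamma|c_\Gamma|\prod_{\gamma\in\Gamma}u_\gamma$. Write $X(S)=\sum_{S'\subseteq S}\hat X(S')$ by Möbius inversion. Since $\hat X$ also vanishes on sets that do not bridge, with all links on we have
$$
X=\sum_Sf(S)\hat X(S)=\sum_\Gamma c_\Gamma\Delta_\Gamma X,\qquad [X]\le\sqrt2\,\|f\|.\tag{10}
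$$

It remains to find an $f$ of small norm. Choose integers $Q$ and $m\ge2$ with $Q^\kappa\le m<Q^\theta$ and $Q\ge54m$. Partition the corners into nested *cells*, of side $Q^j$ at level $j$. The level of a link is the least $j\ge0$ with $k_\gamma\le Q^j$. A level-$j$ cell is *bad* if it contains the centre of an active level-$j$ link, or at least $m$ bad cells of level $j-1$.

We claim that a chain of active links of level at most $j$, with two centres at distance at least $Q^j$, has a centre in a bad level-$j$ cell. This is immediate if it contains a link of level $j$, in particular for $j=0$. Otherwise, consecutive centres are within $2q$ of each other, where $q=Q^{j-1}$. Around one of the two distant centres, consider the annuli
$$
6iq\le\mathrm{dist}<(6i+5)q,\qquad 0\le i<9m .
$$
Each contains a subchain spanning a distance of at least $q$. By induction, we obtain $9m$ distinct bad cells of level $j-1$, each containing a centre. They lie in at most nine level-$j$ cells, so one of those is bad. This proves the claim.

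We may assume $R\ge4$. Take the largest $n$ with $4Q^n\le R$. Let $f$ indicate that some level-$n$ cell is bad or some link of level above $n$ is on. By the claim, $f=1$ on bridging sets.

The norm is multiplicative for functions of disjoint sets of links. Hence the "or" of such functions, with norms summing to $s\le1$, has norm at most $e^s-1\le2s$. The condition that at least $m$ of $Q^2$ subcells are bad is a fixed polynomial in their indicators, with all degrees at least $m$. So the largest norm $p_j$ of a level-$j$ indicator satisfies
$$
p_j\le2\big(t_j+c_Q\,p_{j-1}^m\big),\qquad
t_j=30\sqrt\lambda\,Q^{2j}\!\!\sum_{k>Q^{j-1}}\!\!e^{-k^\theta/2},
$$
as long as $p_{j-1}$ and the bracket are at most $1$. Here $p_{-1}=0$.

Since $m<Q^\theta$, we have $t_j\le c\sqrt\lambda\,e^{-m^j}$ for a constant $c$. Choose $\mu\le1$ with $4c_Q\mu^{m-1}\le1$, and require $4c\sqrt\lambda\le\mu$. Induction gives $p_j\le\mu e^{-m^j}$. The links above level $n$ have $\sum u_\gamma=O(Ne^{-m^n})$. Thus $\|f\|=O(Ne^{-m^n})$ whenever $Ne^{-m^n}$ is below a small constant, and otherwise (8) is trivial. Moreover, $m^n\ge(R/4Q)^\kappa$.

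Finally, tracing out the second copy of $X_x$ leaves $P(x)^2(\varrho-\varrho_A\otimes\varrho_C)$, where $P(x)$ is the outcome probability. Hence
$$
\mathbb E\,\|\varrho-\varrho_A\otimes\varrho_C\|_1^{1/2}\le[X].
$$
Trace distances are at most $2$, so (8) follows from (10). ∎

The constants are chosen in the order $\lambda$, $r$, $\ell$. None depends on $N$ or $\epsilon$.

***Moduli and phases.—*** We complete the proof of Theorem 2. Write $\phi(x)=\sqrt{P(x)}\,\omega(x)$ with $|\omega|=1$, and assume $\delta\le1$.

For the modulus, we follow [10]. Order the nonempty diamonds, of which there are at most $N$, and put
$$
\tilde P(x)=\prod_eP\big(x_e\,\big|\,\text{earlier outcomes within distance }R\big).\tag{11}
$$
Conditionals on events of probability zero are chosen arbitrarily. By (8), dropping the distant outcomes from one conditional costs at most $\delta$ on average. Hence $\|\tilde P-P\|_1\le N\delta$. The distribution $\tilde P$ is normalized, and is sampled exactly by drawing its factors in order.

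For the phase, let $M$ be a set of diamonds. Apply (8) with $A=M$, with $B$ the other diamonds within distance $R$, and with $C$ all the rest. The conditional states are pure. For a pure state, $\|\varrho-\varrho_A\otimes\varrho_C\|_1$ is at least twice the weight outside its largest Schmidt component. So there are functions with $\|\phi-\alpha(x_M,x_B)\beta(x_B,x_C)\|^2\le\delta$. Denote their phases by $\omega_\alpha,\omega_\beta$. The inequality $\big|u/|u|-u'/|u'|\big|\le2|u-u'|/|u|$ gives
$$
\mathbb E_P\,|\omega-\omega_\alpha\omega_\beta|\le2\sqrt\delta .\tag{12}
$$
Thus the phase change between two typical configurations that differ only on $M$ is determined near $M$.

We now connect two independent samples $x,y\sim P$ through typical configurations. The three-stage geometry is borrowed from [22]. For a set $K$ of diamonds, let $\nu_K$ be the joint law in which $y\sim P$ and $x$ is drawn from $P(\,\cdot\,|x_K=y_K)$.

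Take $M'\subseteq M$ disjoint from $K$, with $M'$ at distance at least $R$ from $O=(K\cup M)^c$. A *move* copies $y$ into $x$ on $M'$. It then resamples $x$ on $M\setminus M'$ from $P$, conditioned on the current values within distance $R$ of that set.

A move takes $\nu_K$ to within $2\delta$ of $\nu_{K\cup M'}$ in $\ell_1$ distance. Indeed, (8) with $(A,B,C)=(M',K,O)$ replaces $P(x_O|y_K)$ by $P(x_O|y_{K\cup M'})$ at cost $\delta$. A second use of (8) replaces the local resampling by the exact conditional, again at cost $\delta$.

Let $u,v$ be the distances of the two coordinates of a diamond from $10R\,\mathbb Z$. Starting from $K=\emptyset$, make one move for each piece $M$ of the following sets, in order.

1. The squares $\{u,v>R\}$, with $M'=M\cap\{u,v>2R\}$.
2. The rectangles $\{u\le2R,\ v>3R\}$, with $M'=M\cap\{v>4R\}$, and likewise with $u,v$ exchanged.
3. The remaining crosses $\{u\le2R,\ v\le4R\}\cup\{v\le2R,\ u\le4R\}$, with $M'=M$.

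Each move meets the distance requirement. This produces configurations $x=x^0,x^1,\dots,x^T=y$ with $T\le3N$, and the law of $x^i$ is within $2i\delta$ of $P$. For move $i$, take $\omega_\alpha$ from (12) for its region $M$, and define
$$
g_i=\omega_\alpha(x^{i-1})\,\overline{\omega_\alpha(x^i)} .
$$
The move leaves $\omega_\beta$ unchanged. Telescoping therefore gives
$$
\mathbb E\,\Big|\omega(x)-\omega(y)\prod_ig_i\Big|=O(N^2\sqrt\delta).\tag{13}
$$

Give each move its own random seed. Fix $y$ and the seeds so that (13) holds for the remaining average over $x\sim P$. Regions of the same stage are more than $R$ apart, so their moves do not read each other's outputs. There are only three stages, and hence each $g_i$ is a function of $x$ on a square of side $O(R)$. Put
$$
\tilde\psi(x)=\omega(y)\sqrt{\tilde P(x)}\prod_ig_i(x).\tag{14}
$$
This state is normalized and is a product of $O(N)$ functions, each of $O(R^2)$ blocks. By (11) and (13), its distance from the target is at most $\sqrt{N\delta}+O(N\delta^{1/4})$. This is below $\epsilon$ for $R=O(\log^{1/\kappa}(N/\epsilon))$, which proves Theorem 2.

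***Variational ansatz.—*** Equation (14) defines a variational family that can be specified without knowing $U$. Its parameters are one unitary per block, the conditional probability tables, and the phase tables. Every member is normalized and can be sampled exactly. For a gapped Hamiltonian $H$ in the trivial phase and large enough constant $\ell$, Theorem 2 puts the minimum energy of the family within $2\epsilon\|H\|$ of the ground energy, regardless of frustration or signs.

A local observable $O$ is a matrix of constant size in the block basis. The estimator $\langle x|O|\tilde\psi\rangle/\langle x|\tilde\psi\rangle$ of [1] is unbiased, and its second moment is at most $\|O\|^2$. For the states of either theorem, $O(\|O\|^2/\zeta^2)$ independent samples thus give $\langle O\rangle$ to accuracy $\zeta$ with high constant probability. Local observables along a known gapped path could already be computed by other means [23]. The results here supply the whole wave function, in a form that Monte Carlo can use.

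***Outlook.—*** We have extended the reach of string-bond states from individual solvable states to all finite-gate-set, finite-depth deformations of quantum doubles, and to the full trivial gapped phase. Lemma 3 also shows that the long-range measurement-induced entanglement of shallow circuits [9] disappears after constant blocking and a change of block basis.

The theorems concern representation and sampling, and do not guarantee that an optimizer finds the approximating state. The block size is constant, but our proofs do not make it small. We have not obtained polynomial size for general gapped paths, nor treated paths with quasi-local tails that start from a quantum double. Twisted and chiral phases are also left open. In three dimensions the walls are themselves two-dimensional, and the wire arguments no longer apply.
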